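# A pinned heat bath method on quasi-one dimensional magnets, with a proved speed-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact Monte Carlo method for weakly coupled Ising, XY and Heisenberg chains, and prove its gain over single-spin updates. Let $\ell$ be, up to a numerical factor, the smaller of the chain correlation length and the ratio of the temperature to the total interchain coupling of a spin. The method pins a sparse random set of spins and refreshes all the others at once. A step on $n$ spins takes at most $2n/\ell$ single-spin draws on average, whatever the coordination number. For every observable, the integrated autocorrelation time is at most $2+C\tau_{\rm HB}/\ell^2$, where $\tau_{\rm HB}$ is that of the single-spin heat bath and $C$ depends only on the number of spin components. This holds for arbitrary frustration and system size, at critical points and in ordered phases. The same bound follows for the cluster heat bath of Koseki and Matsubara. For Ising spins with $\ell$ comparable to the chain correlation length, the order $\ell^2$ is exact, and the new method improves on the cluster heat bath by a further factor of order $\ell$ in work.

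---

Cluster updates and auxiliary variables [1,2] are the usual remedies for slow Monte Carlo (MC) dynamics. Quasi-one dimensional magnets of the CsCoCl$_3$ and CsNiCl$_3$ type are difficult targets, because their chains are stiff and their interchain couplings are frustrated. Koseki and Matsubara [3] introduced the cluster heat bath (CHB) method, which redraws a whole Ising chain from its conditional Boltzmann distribution. On an anisotropic square lattice they found numerically that it relaxes much faster than the single-spin heat bath (HB). Nakamura [4] later reduced the CPU time for Ising spins by approximating the chain direction as a continuum. A continuum chain heat bath is also used for transverse-field Ising models [5].

Rigorous efficiency results for those models cover particular regimes: high temperature or strong transverse field [6,7], trees [8], and the critical square-lattice ferromagnet [9]. General comparison theorems show that a blocked sampler inherits a spectral gap [10]. We know of no earlier proof of a gain that grows with the anisotropy and holds regardless of frustration and of the phase.

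In this letter, we prove such a gain, both for the CHB method and for a cheaper method that also applies to continuous spins. The algorithm combines known devices. Pinning both ends of randomly marked bonds is the rule of the edge- and event-field dynamics of Ref. [11] for two-state spins. Revealing a path only at Poisson points comes from the exact simulation of diffusions [12,13], and the selection of bonds follows Ref. [14]. Our contribution is their combination for coupled chains and the comparison theorem below. Its closest analogue is the bound on the proximal sampler in terms of the Langevin spectral gap [15].

We consider $M$ open chains, each with $N\ge2$ unit vectors $S_x\in\mathbb R^m$, and put $n=MN$. The cases $m=1,2,3$ are Ising, XY and Heisenberg spins. The Hamiltonian is
$$
-\mathcal H/T=K\sum_{\text{links }xx'}S_x\cdot S_{x'}+\sum_b U_b(S),\qquad K=J/T>0 . \tag{1}
$$
A *link* joins successive sites of a chain. A *bond* $b$ involves either one site or two sites on different chains. The function $U_b$ depends only on the spins of $b$, and there is a number $\kappa_b$ such that
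$$
0\le U_b\le\kappa_b,\qquad |U_b(S)-U_b(S')|\le\kappa_b|S_x-S'_x| \tag{2}
$$
whenever $S$ and $S'$ differ only at $x$.

An exchange $J'$ of either sign is represented by $U_b=(|J'|+J'S_x\cdot S_y)/T$, with $\kappa_b=2|J'|/T$. Fields and single-ion anisotropies are one-site bonds. The range and arrangement of the bonds are arbitrary. Antiferromagnetic chains take the form (1) after every second spin is reversed. We define
$$
\xi=\begin{cases}e^{2K}&(m=1),\\ K&(m\ge2),\end{cases}\qquad
\frac1\ell=\max\Big\{\frac1\xi,\ \max_x\sum_{b\ni x}\kappa_b\Big\}. \tag{3}
$$
For large $K$, $\xi$ is proportional to the correlation length of a free chain. Our only assumption is $\ell\ge2$. The letter $C$ denotes constants that depend only on $m$.

The HB method moves domain walls and twists diffusively, so it is expected to need about $\ell^2$ steps to rearrange a length $\ell$. The CHB method avoids this diffusion. It still visits every spin, however, and its recursion needs a finite number of spin states. The following procedure has neither drawback.

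Attach to every site an additional *blank* bond with constant $U_b=\kappa_b=1/\ell$. This leaves the Boltzmann distribution unchanged. From now on the bonds include the blank ones, so that
$$
\sum_{b\ni x}\kappa_b\le 2/\ell\le1. \tag{4}
$$
One MC step has two parts.

(a) Mark each bond independently with probability $1-e^{-U_b(S)}$, and pin the spins of the marked bonds. Let $\eta$ record the marked bonds and the pinned values.

(b) Redraw all unpinned spins from the distribution of the free chains, with all $U_b$ removed, conditioned on the pins.

The joint weight of $S$ and a set $B$ of marked bonds is
$$
\exp\Big(K\sum_{\text{links}}S_x\cdot S_{x'}\Big)\prod_{b\in B}\big(e^{U_b(S)}-1\big). \tag{5}
$$
The product depends only on $\eta$. Thus (a) samples $\eta$ given $S$, and (b) samples $S$ given $\eta$, so the step satisfies detailed balance exactly. We call this the *pinned heat bath* (PHB) method. A maximal run of unpinned sites in a chain is called a *segment*. Given $\eta$, the segments are independent Markov chains.

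Most spins in (b) need never be generated, and it suffices to store $\eta$. To obtain the next $\eta$, put on each bond a Poisson number of candidates with mean $\kappa_b$, and draw only the spins belonging to candidates. Accept each candidate with probability $U_b/\kappa_b$, and mark the bonds having an accepted candidate. The marking probability is $1-e^{-U_b}$, as required.

The needed spins are drawn from left to right with density proportional to
$$
G_i(S_L,S_x)\,G_j(S_x,S_R). \tag{6}
$$
Here $S_L$ is the nearest pinned or already drawn spin on the left, at distance $i$, and $S_R$ is the nearest pin on the right, at distance $j$. A factor is omitted if that spin does not exist. The kernel $G_d$ is the $d$-step kernel of the free chain. With $t=\tanh K$, and $\theta$ the angle between its arguments, it is proportional to
$$
1+t^dSS',\qquad \sum_{k\in\mathbb Z}I_k(K)^d e^{ik\theta},\qquad
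\sum_{k\ge0}(2k+1)I_{k+1/2}(K)^dP_k(\cos\theta)
$$
for $m=1,2,3$, respectively, where $I_k$ are modified Bessel functions and $P_k$ are Legendre polynomials.

By (4), a step takes at most $2n/\ell$ draws from (6) on average. Each candidate is selected in constant time from an alias table prepared once [14]. The candidate sites are sorted in cells of $\lceil\ell\rceil$ successive sites, each of which receives a Poisson number of them with bounded mean. All work other than the draws is therefore $O(M+n/\ell)$ on average.

For Ising spins, a draw requires a constant number of evaluations of elementary functions. For $m\ge2$ we measure the cost in draws, and make no claim about their best numerical implementation. Spins needed for a measurement can be added to the same pass, at one draw each.

We next define the times to be compared. In the HB and CHB methods, let each spin or each chain, respectively, be refreshed at random times with rate one. For $m\ge2$, CHB means the ideal conditional redrawing of a chain. Write $\mathbb E$ for the equilibrium average, and $S_{-x}$ and $S_{-a}$ for the spins outside site $x$ and chain $a$. The three Dirichlet forms are
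$$
D_{\rm HB}(f)=\sum_x\mathbb E\,{\rm Var}(f|S_{-x}),\quad
D_{\rm CHB}(f)=\sum_a\mathbb E\,{\rm Var}(f|S_{-a}),\quad
D_{\rm PHB}(f)=\mathbb E\,{\rm Var}(f|\eta). \tag{7}
$$
Let $\tau(A)$ be the normalized autocorrelation function of a nonconstant square-integrable observable $A$, integrated over nonnegative times (summed, for PHB). By the spectral theorem,
$$
\tau(A)=\sup_f\frac{{\rm Cov}(A,f)^2}{{\rm Var}(A)\,D(f)} . \tag{8}
$$
Its supremum over $A$ is the relaxation time, that is, the inverse spectral gap.

**Theorem.** *For every model (1)–(3) with $\ell\ge2$ and every observable $A$,*
$$
\tau_{\rm CHB}(A)\ \le\ \tau_{\rm PHB}(A)\ \le\ 2+\frac{C}{\ell^2}\,\tau_{\rm HB}(A). \tag{9}
$$
*For Ising spins, also*
$$
\tau_{\rm HB}(A)\ \le\ \xi^2e^{\xi/\ell}\,\tau_{\rm CHB}(A). \tag{10}
$$
*The same inequalities hold for the relaxation times.*

The first inequality is immediate. Given $\eta$ the chains are independent, so the Efron–Stein inequality [16] gives
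$$
D_{\rm PHB}(f)\le\sum_a\mathbb E\,{\rm Var}(f|\eta,S_{-a})\le D_{\rm CHB}(f).
$$

For the second, let $Pf=\mathbb E[\,\mathbb E[f|\eta]\,|S]$ be the PHB transition operator. The main point is that one step makes any function vary slowly under single-spin moves:
$$
D_{\rm HB}(Pf)\le C\ell^{-2}D_{\rm PHB}(f). \tag{11}
$$
To see that this suffices, take ${\rm Var}(A)=1$. Since $0\le P\le1$ and $D_{\rm PHB}(f)=\mathbb E[f(1-P)f]$, we have $\|f-Pf\|^2\le D_{\rm PHB}(f)$. Hence
$$
|{\rm Cov}(A,f)|\le\|f-Pf\|+\sqrt{\tau_{\rm HB}(A)D_{\rm HB}(Pf)}
\le\Big(1+\sqrt{C\tau_{\rm HB}(A)}/\ell\Big)\sqrt{D_{\rm PHB}(f)},
$$
and (9) follows from (8).

We need two lemmas for (11). The first uses a martingale decomposition in the spirit of Lyons and Zheng [17].

**Lemma 1.** *Let $X_1,\dots,X_L$ be any Markov chain, let $f$ be a square-integrable function of it, and put $u_i=\mathbb E[f|X_i]-\mathbb Ef$. Then*
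$$
\sum_i\mathbb E\,{\rm Var}(u_i\,|\,X_j,\ j\ne i)\le4\,{\rm Var}f .
$$

*Proof.* Assume $\mathbb Ef=0$, take $X_0$ constant, and put $u_0=0$. By the Markov property, the variables $w_i=u_i-\mathbb E[u_i|X_{i-1}]$ are martingale differences. Thus $Q=\sum_i\|w_i\|^2$ equals $\|\sum_iw_i\|^2$. Since $u_{i-1}$ is a function of $X_{i-1}$, we have $\|u_i-u_{i-1}\|\ge\|w_i\|$. Therefore
$$
\|f\|\sqrt Q\ \ge\ \sum_i\mathbb E[fw_i]
=\sum_i\big(\|u_i\|^2-\mathbb E[u_{i-1}u_i]\big)
\ \ge\ \frac12\sum_i\|u_i-u_{i-1}\|^2\ \ge\ \frac Q2 .
$$
So $Q\le4\|f\|^2$. The sum in the lemma is at most $Q$, because further conditioning lowers the mean conditional variance. $\square$

The second lemma bounds the size of a single-spin move. Fix a site $x$. Obtain $S'$ from $S$ by redrawing $S_x$ from the *free-chain* conditional distribution, independently of $\eta$ given $S$, and put $\delta=|S_x-S'_x|$. If $x$ is unpinned, this is a heat bath move for the distribution given $\eta$.

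Let $d_-$ and $d_+$ be the distances from $x$ to the nearest pins strictly to its left and right, infinite if there is none. Define
$$
\rho_x=\frac1\xi+\frac1{d_-+d_+}\quad(m=1),\qquad
\rho_x=\frac1\xi+\frac1{d_-^2}+\frac1{d_+^2}\quad(m\ge2).
$$
Let $L_y$ be the number of sites in the segment containing $y$, with $L_y=0$ if $y$ is pinned.

**Lemma 2.** *If $x$ is unpinned, then*
$$
\mathbb E[\delta^2|\eta]\le C\rho_x\quad(m=1),\qquad
\mathbb E[\delta^2|\eta,S_x]\le C\rho_x\quad(m\ge2). \tag{12}
$$
*For all sites $x,y$ and every configuration $S$,*
$$
\mathbb E[\rho_xL_y|S]\le C. \tag{13}
$$

*Proof.* Let $m=1$. Between successive pins at distance $d$ whose product is $\omega=\pm1$, a given link carries a domain wall with probability
$$
\frac{1-t}{2}\,\frac{1-\omega t^{d-1}}{1+\omega t^d}
\le\frac{1-t}2+\frac{t^{d-1}}{1+t+\dots+t^{d-1}}\le\frac1\xi+\frac1d .
$$
For a link not enclosed by pins, the probability is $(1-t)/2\le1/\xi$. Choose a link at $x$. If $\delta\ne0$, this link carries a wall in $S$ or in $S'$. These have the same distribution given $\eta$, which proves (12).

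Let $m\ge2$, so that $K\ge2$. Consider $d$ successive links whose end spins are fixed at an angle $\theta\le\pi$. Put $W=\sum_j|S_j-S_{j+1}|^2$, and let $Z(K)$ be the integral of $e^{-KW/2}$ over the $d-1$ inner spins. Dropping the last link gives
$$
Z(K/2)\le\big(CK^{-(m-1)/2}\big)^{d-1}.
$$
Restricting the inner spins to lie within $K^{-1/2}$ of equally spaced points on a shortest arc gives
$$
Z(K)\ge\big(C^{-1}K^{-(m-1)/2}\big)^{d-1}e^{-K\theta^2/d-4d}.
$$
Jensen's inequality gives $e^{K\mathbb EW/4}\le Z(K/2)/Z(K)$. All links contribute equally to $\mathbb EW$, because integral kernels depending only on $S\cdot S'$ commute. Hence
$$
\mathbb E|S_j-S_{j+1}|^2\le C/K+4\theta^2/d^2. \tag{14}
$$
In a stretch with a free end, the same estimate for a single link gives $C/K$.

Given $\eta$ and $S_x$, treat $x$ as one more pin. Each link at $x$ then has mean squared increment at most $C\rho_x$. For an inner site, (14) with $d=2$ also gives
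$$
\mathbb E\big[|S'_x-S_{x+1}|^2\,\big|\,S\big]\le C/K+C|S_{x-1}-S_{x+1}|^2 ,
$$
where $x\pm1$ are the neighbors in the chain. For an end site, the mean squared distance from $S'_x$ to its neighbor is at most $C/K$. The triangle inequality proves (12).

For (13), fix $S$. No bond contains two sites of one chain, so the sites of a chain are pinned independently, each with probability at most $p=1-e^{-2/\ell}$. Comparison with independent pins of density $p$ on $\mathbb Z$ gives
$$
\mathbb E[d_\pm^{-2}|S]\le2p,\qquad
\mathbb E\Big[\frac1{d_-+d_+}\Big|S\Big]\le\sum_{k\ge2}\frac{k-1}{k}p^2(1-p)^{k-2}\le p .
$$
Thus $\mathbb E[\rho_x|S]\le C/\ell$. The blank bonds alone ensure that
$$
\mathbb E[L_y|S]\le\sum_{j\in\mathbb Z}e^{-(|j|+1)/\ell}\le2\ell .
$$
Finally, $\rho_x$ increases and $L_y$ decreases when marks are added. Such functions of independent variables have nonpositive covariance by Harris's inequality [18]. This proves (13). $\square$

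*Proof of (11).* Given $\eta$, use the orthogonal decomposition for independent variables [16], $f=\sum_Rf_R$. Here $R$ runs over sets of segments, and $f_R$ depends only on the segments in $R$ and has mean zero in each of them. Write $\|\cdot\|_\eta$ for the $L^2$ norm given $\eta$, and $V={\rm Var}(f|\eta)$. For $k\ge1$, put
$$
f^{(k)}=\sum_{1\le|R|\le k+1}f_R .
$$
For an unpinned site $x$ in the segment $I(x)$, let $u_{x,k}$ be the conditional mean of $f^{(k)}$ given $\eta$, $S_x$ and all spins outside $I(x)$. Define
$$
\alpha_{x,k}=\mathbb E\big[(u_{x,k}(S)-u_{x,k}(S'))^2\big|\eta\big],\qquad
\beta_{x,k}=\frac1{L_x}\sum_{R\ni I(x),\ |R|\le k+1}\|f_R\|_\eta^2 .
$$
Set both to zero at pinned sites. Lemma 1, applied to a segment $I$ with the other segments fixed, gives $\sum_{x\in I}\alpha_{x,k}\le8\sum_{x\in I}\beta_{x,k}$. Summing over segments counts each $R$ at most $k+1$ times, so
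$$
\sum_x\beta_{x,k}\le(k+1)V,\qquad \sum_x\alpha_{x,k}\le8(k+1)V. \tag{15}
$$

Now fix $x$, and let $\Gamma$ be a set of $k\ge1$ bonds at $x$. In sums over $\Gamma$, $k$ always means $|\Gamma|$. The set $\bar\Gamma$ of sites of these bonds has at most $k+1$ elements, and only $x$ lies on the chain of $x$. The probability that $\Gamma$ is exactly the set of marked bonds at $x$ is
$$
\pi_S(\Gamma)=\prod_{b\in\Gamma}(1-e^{-U_b})\prod_{b\ni x,\ b\notin\Gamma}e^{-U_b}.
$$
With $q_\Gamma=\prod_{b\in\Gamma}\kappa_b$, Eqs. (2) and (4) give
$$
\pi_S(\Gamma)\le q_\Gamma,\qquad
|\pi_S(\Gamma)-\pi_{S'}(\Gamma)|\le(k+1)q_\Gamma\delta,\qquad
\sum_{|\Gamma|=k}q_\Gamma\le c_k:=\frac{(2/\ell)^k}{k!}. \tag{16}
$$

Adding the marks $\Gamma$ to $\eta$ changes the conditional mean of $f$ by
$$
\Delta_\Gamma(S)=\mathbb E[f|\eta,S_{\bar\Gamma}]-\mathbb E[f|\eta].
$$
Let $\mathbb E^\circ$ average over $\eta$, given $S$ and given that no bond at $x$ is marked. This distribution does not depend on $S_x$. Separating the marks at $x$ from the others, we obtain
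$$
Pf(S)-Pf(S')=\sum_{\Gamma\ne\emptyset}\Big\{\pi_{S'}(\Gamma)\,\mathbb E^\circ[\Delta_\Gamma(S)-\Delta_\Gamma(S')]
+[\pi_S(\Gamma)-\pi_{S'}(\Gamma)]\,\mathbb E^\circ\Delta_\Gamma(S)\Big\}. \tag{17}
$$

Reveal the spins of $\bar\Gamma$ in a fixed order with $x$ last, and let $\Delta_{\Gamma,y}$ be the change of the conditional mean when $S_y$ is revealed. Then $\Delta_\Gamma=\sum_{y\in\bar\Gamma}\Delta_{\Gamma,y}$, and $\Delta_{\Gamma,y}=0$ if $y$ is pinned. Let $\chi$ be the indicator that $x$ is unpinned. By (4), $\mathbb E[\chi|S]\ge e^{-1}$. Equations (16) and (17) therefore give
$$
|Pf(S)-Pf(S')|\le3\sum_{\Gamma\ne\emptyset}q_\Gamma\Big(X_\Gamma+(k+1)\sum_{y\in\bar\Gamma}Y_{\Gamma,y}\Big), \tag{18}
$$
where
$$
X_\Gamma=\mathbb E\big[\chi\,|\Delta_\Gamma(S)-\Delta_\Gamma(S')|\ \big|\,S,S'\big],\qquad
Y_{\Gamma,y}=\delta\,\mathbb E\big[\chi\,|\Delta_{\Gamma,y}(S)|\ \big|\,S\big].
$$

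We first bound $X_\Gamma$. Since $\bar\Gamma$ meets at most $k+1$ segments, only $f^{(k)}$ contributes to $\Delta_\Gamma$. When $\chi=1$, the function $\Delta_\Gamma$ is thus an average of $u_{x,k}$ over spins outside $I(x)$. Given $\eta$, all spins outside $I(x)$ are independent of $(S_x,S'_x)$. Jensen's inequality gives
$$
\mathbb EX_\Gamma^2\le\mathbb E\alpha_{x,k}. \tag{19}
$$

We next bound $Y_{\Gamma,y}$. Suppose first that $m=1$ and $y=x$. Then $\Delta_{\Gamma,x}$ has mean zero in $S_x$, so its two values have opposite signs or vanish. The other increments do not depend on $S_x$. Hence $|\Delta_{\Gamma,x}(S)|\le|\Delta_\Gamma(S)-\Delta_\Gamma(S')|$ whenever $\delta\ne0$, and
$$
Y_{\Gamma,x}\le2X_\Gamma\qquad(m=1). \tag{20}
$$

In all other cases we use Lemma 2. Given $\eta$, the increment $\Delta_{\Gamma,y}$ is an orthogonal projection of $f$. This projection annihilates $f_R$ unless $I(y)\in R$ and $|R|\le k+1$. Therefore $\|\Delta_{\Gamma,y}\|_\eta^2\le L_y\beta_{y,k}$.

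If $y\ne x$, the increment depends only on other chains and is independent of $\delta$ given $\eta$. If $y=x$ and $m\ge2$, we condition on $S_x$ and the other chains. In both cases (12) yields
$$
\chi\,\mathbb E[\delta^2\Delta_{\Gamma,y}^2|\eta]\le C\rho_xL_y\,\beta_{y,k}. \tag{21}
$$
The factor $\rho_xL_y$ is unbounded and may be correlated with $\beta_{y,k}$. We remove it by using it as a weight in the Cauchy–Schwarz inequality:
$$
Y_{\Gamma,y}^2\le\delta^2\;\mathbb E[\rho_xL_y|S]\;
\mathbb E\Big[\frac{\chi\,\Delta_{\Gamma,y}^2}{\rho_xL_y}\Big|S\Big].
$$
The ratio is read as zero when $y$ is pinned. Apply (13), use the independence of $\eta$ and $S'$ given $S$, and then apply (21). This gives
$$
\mathbb EY_{\Gamma,y}^2\le C\,\mathbb E\Big[\frac{\chi\,\delta^2\Delta_{\Gamma,y}^2}{\rho_xL_y}\Big]\le C\,\mathbb E\beta_{y,k}. \tag{22}
$$

Since $\ell\ge2$, we have $\sum_{k\ge1}(k+1)^3c_k\le C/\ell$. Squaring (18), and using the Cauchy–Schwarz inequality with (19), (20) and (22), we find
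$$
\mathbb E(Pf(S)-Pf(S'))^2\le\frac C\ell\sum_{\Gamma\ne\emptyset}q_\Gamma\,
\mathbb E\Big[\alpha_{x,k}+\sum_{y\in\bar\Gamma}\beta_{y,k}\Big]. \tag{23}
$$
The true HB density at $x$ is at most $e^{1/\ell}<2$ times the free-chain density. So $D_{\rm HB}(Pf)$ is at most the sum over $x$ of the left side of (23).

To perform this sum, fix $y$ and $k$, and add the weights $q_\Gamma$ of the pairs $(x,\Gamma)$ with $y\in\bar\Gamma$. The pairs with $x=y$ contribute at most $c_k$. If $x\ne y$, then $\Gamma$ contains a two-site bond at $y$, and this bond determines $x$. These pairs contribute at most $(2/\ell)c_{k-1}=kc_k$. By (15),
$$
D_{\rm HB}(Pf)\le\frac C\ell\sum_{k\ge1}(k+1)^2c_k\;\mathbb EV\le\frac C{\ell^2}D_{\rm PHB}(f).
$$
This proves (11), and hence (9). $\square$

*Proof of (10).* We use the gradual pinning argument of Chen and Eldan [19]. Fix all chains but one. The remaining Ising chain feels fields $h_x$, in units of $T$, with $2|h_x|\le1/\ell$. All averages in this proof refer to this chain.

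Pin each site with $h_xS_x>0$ after an independent exponential time of rate $2|h_x|$, and let $\mathcal F_s$ be the history of the pins up to time $s\le1$. Given $\mathcal F_s$, the unpinned spins feel the fields $(1-s)h_x$. Let $\phi_x$ be an unpinned spin, normalized to mean zero and variance one given $\mathcal F_s$. Put $v(s)=\mathbb E\,{\rm Var}(f|\mathcal F_s)$. Summing the squared jumps of the martingale $\mathbb E[f|\mathcal F_s]$ with their rates gives
$$
\begin{aligned}
-v'(s)&=\mathbb E\sum_{x\text{ unpinned}}2|h_x|\Pr(h_xS_x>0|\mathcal F_s)\,
\big(\mathbb E[f|\mathcal F_s,h_xS_x>0]-\mathbb E[f|\mathcal F_s]\big)^2\\
&\le\frac1\ell\,\mathbb E\sum_{x\text{ unpinned}}{\rm Cov}(f,\phi_x|\mathcal F_s)^2 .
\end{aligned} \tag{24}
$$

Two adjacent unpinned spins have a marginal weight $e^{KSS'+gS+g'S'}$ for some $g,g'$. Their correlation coefficient is
$$
\frac{\sinh2K}{\sqrt{(\cosh2K+\cosh2g)(\cosh2K+\cosh2g')}}\le t .
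$$
Correlation coefficients multiply along a two-state Markov chain. The correlation matrix of the $\phi_x$ therefore has norm at most $(1+t)/(1-t)=\xi$, and the last sum in (24) is at most $\xi\,{\rm Var}(f|\mathcal F_s)$. It follows that ${\rm Var}f\le e^{\xi/\ell}v(1)$.

At $s=1$ the fields have vanished. The HB equations for the local magnetizations are then closed and linear [20], with nonnegative off-diagonal coefficients whose row sums are at most $\tanh2K$. In the monotone coupling of the all-up and all-down states, the probability of a disagreement thus decays with rate at least $1-\tanh2K$. The spectral gap is consequently at least $1-\tanh2K\ge\xi^{-2}$, and
$$
v(1)\le\xi^2\sum_x\mathbb E\,{\rm Var}(f|\mathcal F_1,S_{-x})\le\xi^2\sum_x\mathbb E\,{\rm Var}(f|S_{-x}).
$$
Averaging over the fixed chains and summing over the chosen chain gives $D_{\rm CHB}\le\xi^2e^{\xi/\ell}D_{\rm HB}$. Equation (8) now gives (10). $\square$

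We apply the theorem first to Ising models. Combining (9) and (10),
$$
\tau_{\rm CHB}(A)\le\tau_{\rm PHB}(A)\le2+C(\xi/\ell)^2e^{\xi/\ell}\,\tau_{\rm CHB}(A). \tag{25}
$$
Suppose that $\xi/\ell$ is bounded, that $N\ge\ell$, and that $A$ is slow in the sense $\tau_{\rm HB}(A)\ge\xi^2$. Then the three methods compare as follows, up to constant factors and apart from the cost of measurements.

| Method | Autocorrelation time | Draws per step | Draws per autocorrelation time |
|---|---|---|---|
| HB | $\tau_{\rm HB}$ | $n$ | $n\tau_{\rm HB}$ |
| CHB | $\tau_{\rm HB}/\xi^2$ | $n$ | $n\tau_{\rm HB}/\xi^2$ |
| PHB | $\tau_{\rm HB}/\xi^2$ | $n/\xi$ | $n\tau_{\rm HB}/\xi^3$ |

For the square lattice of Ref. [3], $\ell=\min\{\xi,\,T/(4J')\}$. Onsager's condition [21] can be written as $\tanh(J'/T_c)=1/\xi(T_c)$. Hence $\xi/\ell\to4$ at $T_c$ as $J'/J\to0$, and the ratio is no larger above $T_c$. The table therefore holds down to and at the critical point, uniformly in the anisotropy and in the size.

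For the stacked triangular antiferromagnet, $\ell=\min\{\xi,\,T/(12|J'|)\}$, and (9) applies without any knowledge of its phases. For classical XY or Heisenberg chains with $z$ neighbors, $\ell=\min\{J/T,\,T/(2z|J'|)\}$. At temperatures of order $\sqrt{zJ|J'|}$, the PHB method thus saves, for slow observables, at least a factor of order $J/(z|J'|)$ in steps and $[J/(z|J'|)]^{3/2}$ in draws.

In summary, the acceleration observed by Koseki and Matsubara on one ferromagnet holds for all the models (1) with large $\ell$, and the PHB method obtains it while visiting only a fraction of order $1/\ell$ of the spins. The continuum algorithms [4,5] also avoid visiting every site, but they concern two-state spins. The PHB method is exact on the lattice, covers continuous spins, and updates all chains simultaneously. Its cost at fixed total coupling is independent of the coordination number. The constant $C$ has not been optimized, so the theorem establishes the scaling with anisotropy and does not predict a numerical gain at a given $J'/J$. It does not remove critical slowing down: for Ising spins, (9) and (10) show that all three relaxation times have the same order of growth with the system size.

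Finally, the comparison extends to two other kinds of update. Any reversible single-spin rule applied at random sites, such as Metropolis or over-relaxation, has a Dirichlet form at most $2D_{\rm HB}$. Equation (9) therefore holds against that rule with $C$ doubled. The Efron–Stein step also works for any partition of the chains into groups, so (9) covers the heat bath on columns of chains suggested at the end of Ref. [3].

**References**

[1] R. H. Swendsen and J.-S. Wang, Phys. Rev. Lett. **58**, 86 (1987).

[2] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[3] O. Koseki and F. Matsubara, arXiv:cond-mat/9612023.

[4] T. Nakamura, Phys. Rev. Lett. **101**, 210602 (2008); arXiv:0809.2969.

[5] F. Krzakala, A. Rosso, G. Semerjian and F. Zamponi, Phys. Rev. B **78**, 134428 (2008).

[6] E. Crosson and S. Slezak, arXiv:2002.02232.

[7] T.-D. Vuong, arXiv:2610.02079.

[8] F. Martinelli and M. Wouts, J. Stat. Phys. **146**, 1059 (2012).

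[9] H. Chen, Z. Ding and J. Lu, arXiv:2612.38475.

[10] X. Mak and J. P. Hobert, arXiv:2601.06745.

[11] X. Chen, Z. Ju, T. Miao, Y. Yin and X. Zhang, arXiv:2604.10525.

[12] A. Beskos and G. O. Roberts, Ann. Appl. Probab. **15**, 2422 (2005).

[13] Q. Wang, V. Rao and Y. W. Teh, arXiv:1903.10659.

[14] K. Fukui and S. Todo, J. Comput. Phys. **228**, 2629 (2009).

[15] Y. Chen, S. Chewi, A. Salim and A. Wibisono, arXiv:2202.06386.

[16] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981).

[17] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

[18] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[19] Y. Chen and R. Eldan, arXiv:2203.04163.

[20] R. J. Glauber, J. Math. Phys. **4**, 294 (1963).

[21] L. Onsager, Phys. Rev. **65**, 117 (1944).
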